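\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\title[The largest population of competing predators]{The largest population of competing predators:\\ general domains and sharp growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the steady states of the Berestycki--Zilio model, in which hostile packs of predators feed on one prey. Berestycki and Zilio proved that in a rectangular domain, when the saturation $\mu$ of the prey is small, the total population of predators is maximized by at least two packs. They conjectured the same for general domains. We prove this in every smooth bounded domain of any dimension. We also measure the gain. In a long interval the largest population has exact order $\min\{\beta,1/\mu\}^{1/5}$, where $\beta$ is the strength of the competition, while the population of a single pack stays bounded.
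\end{abstract}

\maketitle

\section{Introduction}

Fights between packs kill predators, but they also leave zones in which the prey is hunted less. To study the balance between these effects, Berestycki and Zilio \cite{BZ1,BZeco} proposed a model for $N$ packs, with densities $w_1,\dots,w_N$, and a prey, with density $u$. In a bounded, connected, $C^\infty$ domain $\Omega\subset\R^n$, its steady states are the nonnegative solutions of
\begin{equation}\label{model}
\begin{cases}
-d_i\Delta w_i=\big(-\omega_i+k_iu-\mu_iw_i-\beta\sum_{j\ne i}a_{ij}w_j\big)w_i&\text{in }\Omega,\\
-D\Delta u=\big(\lambda-\mu u-\sum_{i=1}^Nk_iw_i\big)u&\text{in }\Omega,\\
\partial_\nu w_i=\partial_\nu u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
We vary the competition $\beta\ge0$, the saturation $\mu\ge0$ and the number $N$. The constants $D,\lambda>0$ are fixed. So are the coefficients of the packs, which are given for all $i,j\ge1$ and satisfy:
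\begin{itemize}
\item[(H1)] for some $\delta>0$, we have $d_i,\omega_i,k_i\in[\delta,1/\delta]$, $a_{ij}=a_{ji}\in[\delta,1/\delta]$ and $\mu_i\in[0,1/\delta]$;
\item[(H2)] the number $k:=\inf_ik_i$ equals $\liminf_{i\to\infty}k_i$.
\end{itemize}
The main example is that of \emph{identical packs}: $d_i=d$, $\omega_i=\omega$, $k_i=k$, $a_{ij}=1$, $\mu_i=0$. Components of a solution are allowed to vanish. We set
\[
P=\int_\Omega\sum_{i=1}^Nw_i,\qquad P^*(\beta,\mu)=\sup\big\{P:\ N\ge1,\ (w_1,\dots,w_N,u)\ge0\text{ solves \eqref{model}}\big\}.
\]
A single pack always has $P\le\lambda|\Omega|/k$, and so does any solution with $\beta=0$ (Lemma \ref{basic}).

The analysis of strong competition goes back to \cite{DD,CTV}. For \eqref{model}, the existence of a maximizer of $P$, possibly with $\beta=+\infty$, is the subject of \cite[Theorem 6.5]{BZ1}. By \cite[Theorem 7.4]{BZ1}, for identical packs and small $\mu$ this maximizer has at least two packs if $\Omega$ is an interval, hence also if $\Omega$ is rectangular. The case of general domains is posed as an open problem in the introduction of \cite{BZ1}; see \cite{BZeco} for simulations. Later, \cite{BZ2} gave estimates that are uniform in $N$ and $\beta$, but not in $\mu$. In \cite{BZ3} it was shown that, for identical packs and fixed $\mu>0$, positive solutions are constant when $\beta$ is small or $N$ is large. The existence of nonconstant solutions in general domains is part of Open problem 2 there: the bifurcation argument of \cite{BZ1} needs a positive Neumann eigenvalue of odd multiplicity.

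Our first result settles the problem of \cite{BZ1}, with no condition on the shape or on the spectrum of $\Omega$.

\begin{thmA}
Let $\Omega\subset\R^n$, $n\ge1$, be any smooth bounded domain, and assume \emph{(H1)} and \emph{(H2)}. For every sufficiently large $\beta$ there exist $\eta,\bar\mu>0$ such that
\[
P^*(\beta,\mu)\ge\frac{\lambda}{k}|\Omega|+\eta\qquad\text{for all }0\le\mu\le\bar\mu.
\]
Consequently, for small $\mu$, every maximizer of $P$ is nonconstant, contains at least two packs and has $\beta\in(0,+\infty]$.
\end{thmA}

Assumption (H2) holds whenever the packs have the same predation rate. It cannot be dropped (Proposition \ref{counter}).

Our second result determines the size of the gain in dimension one.

\begin{thmB}
Let the packs be identical, let $\Omega=(0,L)$, and put $T=\min\{\beta,1/\mu\}$. There is a constant $C$, independent of $\beta$ and $\mu$, such that
\[
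P^*(\beta,\mu)\le C(1+T)^{1/5}.
\]
If $L>4\pi\sqrt{D/\lambda}$, then also $P^*(\beta,\mu)\ge T^{1/5}/C$ for all $T\ge C$, and two packs suffice to reach this value.
\end{thmB}

Thus in a long interval the maximum over $\beta$ has order $\mu^{-1/5}$, and a fixed fraction of it can be reached only if $\beta\ge c/\mu$. In particular there is no a priori bound independent of $\mu$, a possibility raised in \cite[Section 7]{BZ1}. The lower bound carries over to every cylinder $(0,L)\times\Omega'$. Some condition on $L$ is needed, because $P^*$ is bounded when $L<\frac\pi2\sqrt{D/\lambda}$ (Lemma \ref{short}). We do not determine the exact critical length, nor the growth of $P^*$ in general domains. The solutions used for Theorem A have many packs, and we do not claim that two suffice in every domain.

For Theorem A we place one pack among a large number of equal ones. In the limit it solves the equation of Lin, Ni and Takagi \cite{LNT}, and the boundary layers of Malchiodi and Montenegro \cite{MM1,MM2} give a nondegenerate solution of that equation in every domain. Theorem B rests on an energy identity valid for any number of packs. It leads to an adiabatic invariant of Liouville--Green type.

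\subsection*{Structure of the paper}
Section \ref{sec basic} collects elementary facts. Section \ref{sec layer} treats the scalar equation, and Section \ref{sec general} proves Theorem A. The upper and lower bounds of Theorem B are proved in Sections \ref{sec upper} and \ref{sec lower}.

\section{Basic properties of the total population}\label{sec basic}

Each component of a solution is either zero or positive in $\overline\Omega$, and $u\equiv0$ forces all $w_i\equiv0$. We therefore assume $u>0$. The identity below is taken from \cite[Section 7]{BZ1}. The second assertion is a variant of a theorem of Mimura \cite{Mim}; see also \cite{BZ3}.

\begin{lemma}\label{basic}
Every solution satisfies
\begin{equation}\label{identity}
\sum_ik_i\int_\Omega w_i=\lambda|\Omega|-\mu\int_\Omega u+D\int_\Omega|\nabla\log u|^2.
\end{equation}
If $\beta=0$ or only one pack is present, the solution is constant. Constant solutions have $P\le\lambda|\Omega|/k$.
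\end{lemma}

\begin{proof}
For \eqref{identity}, divide the prey equation by $u$ and integrate. Next let bars denote averages. Test the equations of the nonzero components with $1-\bar w_i/w_i$ and $1-\bar u/u$, and add. In the absence of competition terms we get
\[
\sum_id_i\bar w_i\int|\nabla\log w_i|^2+D\bar u\int|\nabla\log u|^2=-\sum_i\mu_i\int(w_i-\bar w_i)^2-\mu\int(u-\bar u)^2\le0.
\]
The last assertion follows from \eqref{identity}.
\end{proof}

The lemma also covers limits as $\beta\to+\infty$ with a single nonzero pack. Indeed the two differential inequalities satisfied by such limits \cite[Proposition 4.1]{BZ1} then reduce to the equation for one pack.

\begin{lemma}\label{short}
Let $\Omega=(0,L)$ and $\ell:=L\sqrt{\lambda/D}<\pi/2$. Then $|u'/u|\le\sqrt{\lambda/D}\,\tan\ell$ and $P\le\lambda L/(k\cos^2\ell)$.
\end{lemma}

\begin{proof}
The function $y=u'/u$ vanishes at $0$ and $L$, and $y'\ge-y^2-\lambda/D$. So $\arctan(y\sqrt{D/\lambda})+x\sqrt{\lambda/D}$ is nondecreasing. This bounds $y$, and then \eqref{identity} bounds $P$.
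\end{proof}

\begin{proposition}\label{counter}
Let $\Omega=(0,1)$, $D=d_i=\omega_i=a_{ij}=1$, $\mu_i=0$, $k_1=1$ and $k_i=2$ for $i\ge2$. If $\lambda$ is small and $\mu\le\lambda^2$, then for every $\beta$ the only maximizer is the single pack $w_1=\lambda-\mu$, $u=1$.
\end{proposition}

\begin{proof}
Take a solution with $P\ge\lambda-\mu$. Put $m=\sum_{i\ge2}\int w_i$, $U=\max u$, $y=u'/u$ and $Y=\max|y|$. Then $Y\le2\lambda$ and $\osc u\le UY$. By \eqref{identity}, $P+m\le\lambda+4\lambda^2$. Hence $m\le5\lambda^2$ and $\lambda/2\le\int w_1\le2\lambda$. Integrating the predator equations,
\[
0\le\int(u-1)w_1=\beta\sum_{j\ge2}\int w_1w_j\le2Um.
\]
For small $\lambda$ this gives $1\le U\le2$. Therefore $u\ge1-2Y$ and $\osc w_1\le\int|w_1''|\le8m+8\lambda Y$. The function $y'=\sum k_iw_i+\mu u-\lambda-y^2$ has zero mean, so
\[
Y\le\int|y'|\le\osc w_1+4m+2\mu Y+Y^2\le12m+Y/2.
\]
Now \eqref{identity} gives $m\le2\mu Y+Y^2\le96\lambda m$. Thus $m=0$, and Lemma \ref{basic} applies.
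\end{proof}

\section{A nondegenerate solution of the limit equation}\label{sec layer}

All operators on $\Omega$ are taken with Neumann boundary conditions.

\begin{proposition}\label{scalar}
There exist $\Lambda>0$, not an eigenvalue of $-\Delta$, and a positive nonconstant solution of
\[
-\Delta\zeta_0+\Lambda\zeta_0=\zeta_0^2\ \text{ in }\Omega,\qquad\partial_\nu\zeta_0=0\ \text{ on }\partial\Omega,
\]
such that $-\Delta+\Lambda-2\zeta_0$ is invertible.
\end{proposition}

The solutions, and the method of choosing $\Lambda$ between resonances, are those of \cite{MM1,MM2}. We give a proof because we need invertibility at the exact solution.

\begin{proof}
With $\Lambda=\eps^{-2}$ and $\zeta_0=\Lambda z$, the equation becomes $-\eps^2\Delta z+z=z^2$.

\smallskip\noindent\textbf{Step 1)} \emph{Approximate solution.}
The function $Z(t)=\frac32\cosh^{-2}(t/2)$ solves $-Z''+Z=Z^2$. The P\"oschl--Teller operator $L_0=-\partial_t^2+1-2Z$ on $(0,\infty)$, with Neumann condition at $0$, has spectrum $\{-\frac54,\frac34\}\cup[1,\infty)$. Let $\chi$, a multiple of $\cosh^{-3}(t/2)$, be its normalized ground state. Multiplying the equation of $\chi$ by $2t\chi'+\chi$ gives
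\begin{equation}\label{virial}
\int_0^\infty(\chi'^2+tZ'\chi^2)=0.
\end{equation}

Let $s=\dist(x,\partial\Omega)$. In a collar of the boundary, with coordinates $(s,\theta)$, $\theta\in\partial\Omega$, the metric is $ds^2+g_s$. With $t=s/\eps$ we have
\[
\eps^2\Delta=\partial_t^2+\eps H(\eps t,\theta)\partial_t+\eps^2\Delta_{g_{\eps t}}
\]
for a smooth function $H$. Let $\xi(s)$ be a cutoff supported in the collar and equal to $1$ near $s=0$. Set
\[
z_\eps=\xi(s)\sum_{j=0}^{4n}\eps^jZ_j(s/\eps,\theta),\qquad Z_0=Z.
\]
Expanding the equation in powers of $\eps$ gives problems $L_0Z_j=F_j$, $\partial_tZ_j(0,\theta)=0$, where $F_j$ depends only on $Z_0,\dots,Z_{j-1}$. The operator $L_0$ is invertible and its Green function decays exponentially. By induction, the $F_j$ and $Z_j$ are smooth and decay, with all their derivatives, faster than any power of $t$. Thus $\partial_\nu z_\eps=0$ and, uniformly in $\Omega$,
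\begin{gather*}
R_\eps:=-\eps^2\Delta z_\eps+z_\eps-z_\eps^2=O(\eps^{4n+1}),\qquad s^2z_\eps=O(\eps^2),\\
z_\eps=Z(t)+O(\eps),\qquad\eps\partial_\eps z_\eps=-tZ'(t)+O(\eps).
\end{gather*}

\noindent\textbf{Step 2)} \emph{Small eigenvalues increase with $\eps$.}
Let $L_\eps=-\eps^2\Delta+1-2z_\eps$, and suppose that $L_\eps\psi=\kappa\psi$ with $\|\psi\|_{L^2}=1$ and $|\kappa|\le1/2$. We claim that
\begin{equation}\label{speed}
\langle\eps(\partial_\eps L_\eps)\psi,\psi\rangle=\tfrac52+O(\eps+|\kappa|).
\end{equation}
Testing with $\psi$ gives $\eps\|\nabla\psi\|_{L^2}\le C$. Testing with $s^2\psi$ gives $\int\eps^2|\nabla(s\psi)|^2+(1-\kappa-2z_\eps)s^2\psi^2=\eps^2$, so that
\begin{equation}\label{local}
\int_\Omega s^2\big(\eps^2|\nabla\psi|^2+\psi^2\big)\le C\eps^2.
\end{equation}
On $(0,\infty)\times\partial\Omega$, with the product metric, put $\Psi(t,\theta)=\sqrt\eps\,(\xi\psi)(\eps t,\theta)$ and
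\[
\|\Phi\|_*^2=\int\Phi_t^2+\eps^2|\nabla_\theta\Phi|^2+\Phi^2,\qquad\mathcal B(\Phi,\Phi)=\|\Phi\|_*^2-2\int Z\Phi^2.
\]
Test the equation of $\psi$ with $\eps^{-1/2}\xi(s)\Phi(s/\eps,\theta)$. Since $g_s=g_0+O(s)$, estimate \eqref{local} controls the errors due to the metric and to the cutoff. We get
\begin{equation}\label{almost}
|\mathcal B(\Psi,\Phi)|\le C(\eps+|\kappa|)\|\Phi\|_*\qquad\text{for all }\Phi.
\end{equation}
Write $\Psi=\chi(t)f(\theta)+\Psi^\perp$, with $\Psi^\perp(\cdot,\theta)$ orthogonal to $\chi$ for every $\theta$. The two terms are $\mathcal B$-orthogonal. We have $\mathcal B(\Psi^\perp,\Psi^\perp)\ge\frac34\|\Psi^\perp\|^2_{L^2}$ and $2Z\le3$, hence $\mathcal B(\Psi^\perp,\Psi^\perp)\ge\frac15\|\Psi^\perp\|_*^2$. So \eqref{almost} gives $\|\Psi^\perp\|_*=O(\eps+|\kappa|)$. Up to errors of the same order, $\int f^2=1$ and, by \eqref{almost} with $\Phi=\Psi$, $\eps^2\int|\nabla f|^2=\frac54$. Up to such errors again, the left side of \eqref{speed} equals
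\[
2\int\big(\Psi_t^2+\eps^2|\nabla_\theta\Psi|^2+tZ'\Psi^2\big)=\tfrac52+2\int_0^\infty(\chi'^2+tZ'\chi^2),
\]
and \eqref{virial} proves the claim. (For $n=1$ there is no $\theta$-gradient, and the argument shows that there are no small eigenvalues.)

\smallskip\noindent\textbf{Step 3)} \emph{Choice of $\eps$.}
The ordered eigenvalues $\kappa_j(\eps)$ of $L_\eps$ are locally Lipschitz. Where $\kappa_j$ is differentiable, $\kappa_j'=\langle(\partial_\eps L_\eps)\psi,\psi\rangle$ for some normalized eigenfunction $\psi$. So there is $\kappa_*>0$ such that, for small $\eps$, $\eps\kappa_j'\ge1$ a.e.\ on $\{|\kappa_j|\le\kappa_*\}$. For small $h$ and $\gamma<\kappa_*$, the set $\{\eps\in[h,2h]:|\kappa_j(\eps)|\le\gamma\}$ is therefore an interval of length at most $4h\gamma$. Since $L_\eps\ge-h^2\Delta-C$, Weyl's law shows that it is empty for $j>Ch^{-n}$. If $\gamma=ch^n$ with $c$ small, these intervals do not cover $[h,2h]$. Thus $\|L_\eps^{-1}\|_{L^2\to L^2}\le C\eps^{-n}$ along a sequence $\eps\to0$.

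Local elliptic estimates on balls of radius $\eps$ give $\|\varphi\|_\infty\le C\eps^{-n/2}\|\varphi\|_{L^2}+C\|L_\eps\varphi\|_\infty$. Hence $\|L_\eps^{-1}\|_{L^\infty\to L^\infty}\le C\eps^{-2n}$ along the sequence. The map $\varphi\mapsto L_\eps^{-1}(\varphi^2-R_\eps)$ is then a contraction of a ball of radius $C'\eps^{2n+1}$ in $C(\overline\Omega)$. Its fixed point gives a solution $z=z_\eps+\varphi$, and $L_\eps-2\varphi$ is invertible. This solution is nonconstant, and it is positive because $(1-\eps^2\Delta)z=z^2$. Finally, the implicit function theorem lets us move $\Lambda$ slightly, off the spectrum of $-\Delta$.
\end{proof}

\section{General domains: one pack among many}\label{sec general}

We first give all the packs the same coefficients, and take $\mu=0$.

\begin{proposition}\label{many}
Let $d_i=d$, $\omega_i=\omega$, $k_i=k$, $\mu_i=\alpha\ge0$, $a_{ij}=1$ and $\mu=0$. For every large $\beta$ there exist $N$ and a positive solution of \eqref{model} with $u$ nonconstant, at which the linearization of \eqref{model} is invertible.
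\end{proposition}

\begin{proof}
Take $\Lambda$ and $\zeta_0$ from Proposition \ref{scalar}, and put
\[
\tau=\frac{kd\Lambda}{\lambda(\beta-\alpha)},\qquad\sigma=\frac{kd\Lambda}{\lambda\beta},\qquad p=\lfloor1/\tau\rfloor,\qquad N=p+1.
\]
Then $\tau$, $\sigma$ and $p\tau-1$ are $O(1/\beta)$. Define $z_i$, $v$ and $q$ by
\[
w_i=\frac{d}{\beta-\alpha}z_i,\qquad u=\frac{\beta\lambda}{k^2\Lambda}v,\qquad q=\frac1d\Big(\omega+\beta\sum_iw_i-ku\Big).
\]
The predator equations all take the form $-\Delta z_i+qz_i=z_i^2$. We look for a solution with $z_1=\dots=z_p=z$ and $z_N=\zeta$, that is, for a zero of
\[
F(\zeta,z,v,q)=\begin{pmatrix}
-\Delta\zeta+q\zeta-\zeta^2\\
-\Delta z+qz-z^2\\
-D\Delta v-\frac\lambda\Lambda(\Lambda-p\tau z-\tau\zeta)v\\
\sigma(q-\omega/d)-p\tau z-\tau\zeta+v
\end{pmatrix}.
\]
Fix $r>n$. Let $X=L^r(\Omega)$ and $Y=\{f\in W^{2,r}(\Omega):\partial_\nu f=0\}\subset C(\overline\Omega)$. We regard $F$ as a map from $Y^4$ to $X^3\times Y$, but we measure $q$ with the norm $\|q\|_X+\sigma\|q\|_Y$. The map $F$ is a polynomial of degree two, whose quadratic part is bounded uniformly in $\beta$. At the point $(\zeta_0,\Lambda,\Lambda,\Lambda)$ we have $F=O(1/\beta)$ and $F'=\mathcal L+O(1/\beta)$, where
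\[
\mathcal L(\dot\zeta,\dot z,\dot v,\dot q)=\big((-\Delta+\Lambda-2\zeta_0)\dot\zeta+\zeta_0\dot q,\ -(\Delta+\Lambda)\dot z+\Lambda\dot q,\ -D\Delta\dot v+\lambda\dot z,\ \sigma\dot q-\dot z+\dot v\big).
\]

\noindent\textbf{Step 1)} \emph{Existence.}
We solve $\mathcal L(\dot\zeta,\dot z,\dot v,\dot q)=(f_1,f_2,f_3,f_4)$. Let $G=(\lambda-D\Delta)^{-1}:X\to Y$. The last two equations are equivalent to
\[
\dot v=Gf_3-\lambda G(\sigma\dot q-f_4),\qquad\dot z=Gf_3+(1-\lambda G)(\sigma\dot q-f_4).
\]
The second one then reads
\[
(\Lambda-\sigma\Delta+\sigma B)\dot q=f_2+(\Delta+\Lambda)\big(Gf_3-(1-\lambda G)f_4\big),\qquad B=\lambda(\Delta+\Lambda)G-\Lambda.
\]
The operator $B$ is bounded on $X$, and $\|(\Lambda-\sigma\Delta)^{-1}\|_{X\to X}\le1/\Lambda$. For small $\sigma$ there is thus a unique solution $\dot q$, and $\|\dot q\|_X+\sigma\|\dot q\|_Y\le C\|f\|$. This bounds $\dot v$ and $\dot z$ in $Y$. By Proposition \ref{scalar}, the first equation determines and bounds $\dot\zeta$.

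So $\mathcal L^{-1}$ is bounded uniformly in $\beta$. By the contraction principle, $F$ has a zero at distance $O(1/\beta)$ from $(\zeta_0,\Lambda,\Lambda,\Lambda)$, and $F'$ is invertible there. For large $\beta$ the functions $\zeta,z,v$ are positive and $\zeta$ is nonconstant. They are smooth by elliptic regularity.

\smallskip\noindent\textbf{Step 2)} \emph{The prey is nonconstant.}
If $u$ were constant, so would be $pz+\zeta$, by the prey equation, and hence $q$. Adding the predator equations, $pz^2+\zeta^2$ would be constant too. Then $\zeta$ would take at most two values, a contradiction.

\smallskip\noindent\textbf{Step 3)} \emph{Nondegeneracy in the full system.}
The linearization of \eqref{model} is Fredholm of index zero from $Y^{N+1}$ to $X^{N+1}$. An element of its kernel satisfies $(-\Delta+q-2z)(\dot z_i-\dot z_j)=0$ for $i,j\le p$. Now $q-2z\to-\Lambda$ in $X$ as $\beta\to\infty$, and $\Lambda$ is not an eigenvalue of $-\Delta$. So $\dot z_1=\dots=\dot z_p$. The element therefore comes from the kernel of $F'$, which is trivial.
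\end{proof}

\begin{proof}[Proof of Theorem A]
By (H1), (H2) and a diagonal extraction, there is an infinite set of indices along which
\[
(d_i,\omega_i,k_i,\mu_i)\to(d,\omega,k,\alpha)\qquad\text{and}\qquad\lim_{i\to\infty}\lim_{j\to\infty}a_{ij}=a>0.
\]
Fix a large $\beta$, and apply Proposition \ref{many} with these limits and with competition $a\beta$. We get a solution with $N$ packs. By \eqref{identity}, it has $P=\lambda|\Omega|/k+2\eta$ for some $\eta>0$. By the implicit function theorem, a positive solution with $P\ge\lambda|\Omega|/k+\eta$ persists when $\mu$ is small and the coefficients of the $N$ packs are close enough to $d,\omega,k,\alpha,a$.

Such packs exist. Choose $i_1<\dots<i_N$ in our set, with $i_1$ large and each index large in terms of the previous ones, and use $a_{ij}=a_{ji}$. Setting the other densities to zero proves the inequality. The assertion on maximizers follows from Lemma \ref{basic} and the comment after it.
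\end{proof}

\section{A priori estimates in dimension one}\label{sec upper}

From now on the packs are identical and $\Omega=(0,L)$. We use $ku/d$ and $kw_i/D$ as unknowns. This replaces $(\omega,\lambda,\mu,\beta)$ by $(\frac\omega d,\frac\lambda D,\frac{\mu d}{kD},\frac{\beta D}{kd})$ and gives
\begin{equation}\label{ode}
-w_i''=\big(a-\beta(W-w_i)\big)w_i,\qquad u''=(W+\mu u-\lambda)u,
\end{equation}
where $a=u-\omega$ and $W=\sum w_i$. We write $y=u'/u$. Solutions are extended to even $2L$-periodic functions. Constants $c,C$ depend only on $L,\lambda,\omega$.

\begin{proposition}\label{upper}
Every solution with $W\not\equiv0$ satisfies $(\max W)^5\le C\max u\le C'(1+\min\{\beta,1/\mu\})$.
\end{proposition}

This gives the upper bound in Theorem B. We need three lemmas. Put $M=\max W$ and $U=\max u$.

\begin{lemma}\label{rough}
If $W\not\equiv0$, then $\mu U\le\lambda$, $|y|\le\sqrt M$, $M\le CU$ and $U\le C(1+\beta)$.
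\end{lemma}

\begin{proof}
The first bound is the maximum principle. At an extremum of $y$ we have $y^2=W+\mu u-\lambda\le M$. The third bound follows from $-(W+u)''\le\lambda u-\omega W$ at a maximum of $W+u$. For the last, take $w_i>0$ and test $-w_i''\ge(a-\beta W)w_i$ with $u^2/w_i$. Then test the prey equation with $u$. This gives
\[
\int au^2\le\int u'^2+\beta\int Wu^2\le(1+\beta)\lambda\int u^2.
\]
Since $u''\ge-\lambda U$, we have $u\ge U/2$ within distance $\lambda^{-1/2}$ of a maximum point. So $\int u^3\ge cU^3$, and the bound follows.
\end{proof}

Let $e_2$ and $e_3$ be the elementary symmetric polynomials of degrees two and three in $w_1,\dots,w_N$. Define
\[
Q=2\sum w_i^2-W^2=W^2-4e_2,\qquad E=2\sum w_i'^2-W'^2+aQ+4\beta e_3,\qquad J=u^{-1/2}\big(E+\tfrac14yQ'\big).
\]
Note that $|Q|\le W^2$.

\begin{lemma}\label{energy}
The predator equations imply
\begin{gather}
2\beta e_2=W''+aW,\qquad E'=u'Q,\qquad E=\tfrac12Q''+2aQ+10\beta e_3,\label{ids}\\
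J'=u^{-1/2}\Big(\omega yQ+\big(\tfrac14y'-\tfrac18y^2\big)Q'-5\beta ye_3\Big).\label{Jprime}
\end{gather}
\end{lemma}

\begin{proof}
The first identity is the sum of the equations. As in \cite{CTV}, consider $\hat w_i=2w_i-W$. Since $\partial e_3/\partial w_i=e_2-w_i(W-w_i)$, we have
\[
\hat w_i''+a\hat w_i+2\beta\,\partial e_3/\partial w_i=0.
\]
Multiplying by $2w_i'$ and summing gives the second identity. Multiplying by $w_i$ and summing gives the third. These two imply \eqref{Jprime}.
\end{proof}

\begin{lemma}\label{variation}
Let $u''\ge-2\lambda u$ and $0<h\le u\le H$ on an interval $I$ of length at most $2L$. Then, for every continuous $f\ge0$,
\[
\int_If(u)|y|\le C\max_{[h,H]}f+C\int_h^Hf(t)\frac{dt}t,\qquad\int_Iu^{-1/2}(1+y^2+|y'|)\le Ch^{-1/2}\big(1+\sup_I|y|\big).
\]
\end{lemma}

\begin{proof}
We have $y'\ge-2\lambda-y^2$. So a component of $\{y\ne0\}$ on which $|y|$ exceeds $1$ has length at least $c$, unless it reaches an end of $I$. There are at most $C$ such components. On each of them we use $u$ as the variable, and elsewhere $|y|\le1$. This proves the first bound, and hence $\int u^{-1/2}y^2\le Ch^{-1/2}\sup|y|$. Finally, $|y'|\le y'+2y^2+4\lambda$ and $\int u^{-1/2}y'=[u^{-1/2}y]+\frac12\int u^{-1/2}y^2$.
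\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
The second inequality is contained in Lemma \ref{rough}. For the first, set
\[
b=\max\{u,M/8\},\qquad A=\max\,(Wb^{1/4}),\qquad m=Ab^{-1/4},\qquad\rho=\beta m/b.
\]
Then $W\le m$ and $A\ge cM^{5/4}$, so it is enough to show that $A\le CU^{1/4}$. Suppose that $AU^{-1/4}\to\infty$ along a sequence of solutions, with $N,\beta,\mu$ arbitrary. Since $b\le CU$, we have $M\to\infty$ and $\min m\to\infty$. Hence $U\to\infty$ and $\beta\ge cU$. It follows that
\begin{equation}\label{rho}
\rho^{-1}\le o(1)\,(b/U)^{5/4}.
\end{equation}

\noindent\textbf{Step 1)} \emph{Pointwise bounds.}
Since $|b'|\le Cb^{3/2}$, the functions $b,m,\rho$ vary by bounded factors on the interval $I_x$ of center $x$ and radius $cb(x)^{-1/2}$. There $w_i\ge0$ and $w_i''\ge-Cb(x)w_i$. Taylor's formula, used in the direction in which $w_i$ increases at $x$, gives $|w_i'(x)|\le Cb(x)\int_{I_x}w_i$. Summing over $i$, we obtain
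\begin{equation}\label{grad}
\sum|w_i'|\le C\sqrt b\,m,\qquad|Q'|+|e_2'|\le C\sqrt b\,m^2=CA^2.
\end{equation}
By \eqref{ids} and \eqref{grad}, the mean of $e_2\ge0$ on $I_x$ is at most $Cm^2/\rho$. We combine this with the bound on $e_2'$, and then use Maclaurin's inequality $e_3\le e_2^{3/2}$:
\begin{equation}\label{e23}
e_2\le Cm^2\rho^{-1/2}=o(m^2),\qquad\beta e_3\le Cm\rho^{-1/4}(W''+aW).
\end{equation}
Also $u''\le Wu\le Au^{3/4}$. Integrating $(u'^2)'$ from the lower end of each interval of monotonicity of $u$ gives
\begin{equation}\label{ybound}
y^2\le\tfrac87Au^{-1/4}.
\end{equation}

\noindent\textbf{Step 2)} \emph{Adiabatic invariance.}
Put $\sigma(h)=A^{1/2}h^{-5/8}$. We claim that if $u\ge h\ge M/16$ on an interval $I$, then
\begin{equation}\label{adiabatic}
\osc_I\,(u^{-1/2}E)\le\big(C\sigma(h)+o(1)\big)A^2.
\end{equation}
By periodicity we may assume $|I|\le2L$. On $I$ we have $u\le b\le2u$. By \eqref{ybound} and Lemma \ref{variation},
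\[
S:=\sup_Iu^{-1/2}|y|+\int_Iu^{-1/2}(1+y^2+|y'|)\le C\sigma(h)+o(1).
\]
By \eqref{grad}, $|J-u^{-1/2}E|\le CSA^2$. The first two terms of \eqref{Jprime} have $L^1(I)$ norm at most $CSA^2$. For the third, let $f=u^{-1/2}|y|m\rho^{-1/4}$ and note that $|b'/b|\le|y|$. By \eqref{e23} and an integration by parts,
\[
\int_Iu^{-1/2}|y|\beta e_3\le C\Big(\sup_I|fW'|+\int_I|f'W'|+\int_IfuW\Big)\le CA^2\Big(S+\int_I|y|\rho^{-1/4}\Big).
\]
The last integral tends to zero, by \eqref{rho} and the first bound of Lemma \ref{variation}. This proves \eqref{adiabatic}.

\smallskip\noindent\textbf{Step 3)} \emph{A point of large energy.}
There is a point $x_0$ with
\[
u_0:=u(x_0)\ge M/8\qquad\text{and}\qquad W(x_0)\ge m_0/2,\quad m_0:=m(x_0).
\]
This is clear if the maximum defining $A$ is attained where $u\ge M/8$. Otherwise $m\le M$ everywhere, and we start from a maximum point of $W$. If $u\ge M/8$ there, we are done. If not, we move in a direction in which the slope of $u$ is nonnegative. As long as $W\ge M/2$, we have $u''\ge Mu/4$ and $W''\ge-Mu$. So $W+4u$ is convex, and $W\ge M-4u$. Thus $u$ reaches $M/8$ while $W\ge M/2$.

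Observe that $\sigma(u_0)^2=m_0/u_0\le16$. From \eqref{ids}, $Q=W^2-4e_2$ and $W''\ge-aW$, we get
\[
E\ge aW^2-2e_2''-8ae_2.
\]
Let $I_0$ be the interval of center $x_0$ and radius $cu_0^{-1/2}$, with $c$ small. On $I_0$ we have $W\ge m_0/4$, $u_0/2\le a\le u\le2u_0$ and, since $E'=u'Q$, $|E-E(x_0)|\le u_0m_0^2/100$. We average the last display against a smooth bump supported in $I_0$. As $e_2=o(m_0^2)$, we find
\begin{equation}\label{E0}
E(x_0)\ge u_0m_0^2/64=u_0^{1/2}A^2/64.
\end{equation}

\noindent\textbf{Step 4)} \emph{Propagation.}
We show that, along a subsequence, there are $c_1>0$ and points $x_1$ such that $u(x_1)\ge u_0$ and
\begin{equation}\label{spread}
u^{-1/2}E\ge c_1A^2\quad\text{on the component $I$ of $\{u\ge u(x_1)/2\}$ containing $x_1$.}
\end{equation}
If $\sigma(u_0)\to0$, we take $x_1=x_0$ and use \eqref{adiabatic} and \eqref{E0}.

Otherwise we may assume that $m_0/u_0$ is bounded below. Then $u''/u_0^2$ is bounded below by a positive constant on $I_0$. By reflection assume $u'(x_0)\ge0$. At the right end of $I_0$ we have $u'\ge c_2u_0^{3/2}$, with $c_2>0$ fixed. The quantity $u'^2+\lambda u^2$ does not decrease while $u'>0$, and $u_0\to\infty$. So, for any fixed $K\ge2$, $u$ increases from $x_0$ up to a point $x_1$ where $u=Ku_0$. On the way $E'\ge-4e_2u'\ge-o(m_0^2)u'$. Hence
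\[
(u^{-1/2}E)(x_1)\ge\big(K^{-1/2}/64-o(1)\big)A^2.
\]
On the other hand $\sigma(Ku_0/2)\le CK^{-5/8}$. Since $5/8>1/2$, \eqref{adiabatic} gives \eqref{spread} for a large fixed $K$.

\smallskip\noindent\textbf{Step 5)} \emph{Contradiction.}
Let $x_2$ be a maximum point of $u$ on $I$, and put $u_2=u(x_2)$, $m_2=m(x_2)$. Since $u''\ge-\lambda u$, the interval of center $x_2$ and radius $\lambda^{-1/2}$ lies in $I$, and $u_2/2\le u\le u_2$ there. Testing the prey equation with a cutoff gives $\int_BW\le C$, where $B$ is the middle half of this interval. Hence $\int_B|Q|\le Cm_2$.

Let $\varphi\ge0$ be a translate of a fixed bump, supported in $B$. Since $e_3\le We_2$,
\[
\int\beta e_3\varphi\le Cm_2\int(\varphi''+a\varphi)W\le Cu_2m_2.
\]
The third identity in \eqref{ids} now gives $\int E\varphi\le Cu_2m_2$. But \eqref{spread} gives $\int E\varphi\ge cc_1u_2m_2^2$. This is impossible, because $m_2\to\infty$.
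\end{proof}

\section{Solutions with a large population}\label{sec lower}

We keep the normalization \eqref{ode}, assume $L>4\pi/\sqrt\lambda$, and take $N=2$. As in \cite{DD,BZ1}, we work with $V=w_1-w_2$, which solves $-V''=aV$. In our solutions one pack occupies the left part of the interval, with density of order $M$. The right part has length close to $4\pi/\sqrt\lambda$. There the prey is of order $M^5$ and the two packs alternate rapidly.

Fix $0<\xi_-<L-4\pi/\sqrt\lambda<\xi_+<L$ with $L-\xi_-<8\pi/\sqrt\lambda$, and let $\gamma(x)=\cosh(\sqrt\omega\,x)$. For $M>0$, $\xi\in[\xi_-,\xi_+]$ and $g\in C([0,L])$, consider the initial value problem
\begin{equation}\label{ivp}
\begin{cases}
-V''=(u-\omega)V,\qquad u''=(|V|+g-\lambda)u,\\
V(0)=M,\quad u(0)=\exp\big(-\sqrt M\int_0^\xi\sqrt\gamma\,\big),\quad V'(0)=u'(0)=0.
\end{cases}
\end{equation}
The function $g$ will account for $\mu u$ and for the overlap of the packs.

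\begin{lemma}\label{shoot}
There are $\eps_0,M_0,C>0$ such that, if $M\ge M_0$ and $\|g\|_\infty\le\eps_0$, the solution of \eqref{ivp} exists on $[0,L]$ and:
\begin{itemize}
\item[(a)] $0<u\le CM^5$, $|u'|\le CM^5$ and $|V'|\le CM^{5/2}$;
\item[(b)] $V\ge M/2$ on $[0,\xi_-/2]$, and $u\ge M^5/C$ on $[(\xi_++L)/2,L]$;
\item[(c)] $u'(L)<0$ if $\xi=\xi_-$, and $u'(L)>0$ if $\xi=\xi_+$.
\end{itemize}
\end{lemma}

\begin{proof}
Take any sequence with $M\to\infty$, $\|g\|_\infty\to0$ and $\xi\to\xi_*$. It suffices to prove the assertions along a subsequence, with some constant $C$. We write $\asymp$ for equality up to bounded factors. The computations of Lemma \ref{energy} apply with $Q=V^2$, $e_3=0$ and $E=V'^2+aV^2$. Put $R^2=u^{-1/2}E$. Where $u\ge\max\{1,2\omega\}$, we get
\begin{equation}\label{wkb}
|V|\le CRu^{-1/4},\qquad|J-R^2|\le Cu^{-1/2}|y|R^2,\qquad|J'|\le Cu^{-1/2}(1+y^2+|y'|)R^2.
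\end{equation}

\noindent\textbf{Step 1)} \emph{The large territory.}
Let $\eps=1/(8\gamma(L))$. Let $[0,x_1]\subset[0,L]$ be the maximal interval on which $u\le\eps M$ and $V\ge M/2$. There $u$ is increasing and $uV\le2u''$. By variation of constants,
\[
0\le M\gamma-V\le2\gamma(L)u\le M/4,\qquad|V'|\le C(M+u').
\]
In particular $V\ge3M/4$. From $y'=V+g-\lambda-y^2$ and $y(0)=0$ we get
\[
\tfrac12\sqrt M\tanh(\tfrac12\sqrt Mx)\le y\le C\sqrt M.
\]
While $u\le1$, we have $y'=M\gamma+O(1)-y^2$. By comparison, $y/\sqrt M\to\sqrt\gamma$ uniformly away from $x=0$. Hence $\log u=\sqrt M\big(\int_\xi^x\sqrt\gamma+o(1)\big)$. So $u$ reaches $1$ at $\xi_*+o(1)$, and it reaches $\eps M$ after a further distance $O(M^{-1/2}\log M)$. Thus $x_1\to\xi_*$, and
\[
u=\eps M,\qquad u'^2\asymp M^3,\qquad E\asymp M^3\qquad\text{at }x_1.
\]

\noindent\textbf{Step 2)} \emph{The transition.}
Let $[x_1,x_2]\subset[x_1,L]$ be the maximal interval on which $u'\ge0$. There $E'=u'V^2\ge0$ and $(E/a)'=-u'V'^2/a^2\le0$. So $|V|\le CM$ and $y\le C\sqrt M$, and the solution does not blow up on this interval.

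For fixed $K$, the two monotonicities give $R^2\asymp M^{5/2}$ while $u\le KM$. If $K$ is large, \eqref{wkb} gives $J\asymp R^2$ where $u\ge KM$. There Lemma \ref{variation} bounds the variation of $\log J$. Therefore
\[
E\asymp M^{5/2}u^{1/2}\qquad\text{and}\qquad|V|\le CM^{5/4}u^{-1/4}\qquad\text{on }[x_1,x_2].
\]
It follows that $(u'^2)'\le2|V|uu'\le CM^{5/4}u^{3/4}u'$. Using $E'=u'V^2$, it also follows that
\[
(u'^2+2\lambda u^2)'\ge2|V|uu'\ge cM^{-5/4}u^{5/4}E'\ge c'M^{-15/2}E^{5/2}E'.
\]
We integrate both inequalities from $x_1$, where $u'^2\asymp M^{-15/2}E^{7/2}$. For $v=u/M^5$ the result is
\begin{equation}\label{eight}
cv^{7/4}-2\lambda v^2\le v'^2\le Cv^{7/4}\qquad\text{on }[x_1,x_2].
\end{equation}
So there is a small $h_0>0$ such that $v$ increases up to the value $h_0$, with $(v^{1/8})'\asymp1$. For fixed $h\le h_0$, let $t_h$ be the first point where $v=h$. Then $t_h-x_1\asymp h^{1/8}$ for large $M$.

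\smallskip\noindent\textbf{Step 3)} \emph{Averaging.}
Let $I_h\subset[t_h,L]$ be the maximal interval starting at $t_h$ on which $v\ge h$. As long as $R\le2R(t_h)$, the function $V$ is bounded in terms of $h$. Then $v$ is bounded in $C^2$, and $y,y'$ are bounded. By \eqref{wkb}, $R=(1+o(1))R(t_h)$. By continuation, all this holds on the whole of $I_h$.

Along a diagonal subsequence, $M^{-5/4}R\to A\in(0,\infty)$ and $v\to\bar v$ in $C^1$ on these intervals. The number $A$ does not depend on $h$, because each $I_h$ contains $t_{h_0}$. Write $\sqrt a\,V=\sqrt E\cos\phi$ and $V'=-\sqrt E\sin\phi$. Then $\phi'=\sqrt a+O(1)$, so $M^{-5/2}\phi'\to\sqrt{\bar v}$ uniformly. Hence $|\cos\phi|$ converges weakly to $2/\pi$, and
\[
\bar v''=\tfrac2\pi A\bar v^{3/4}-\lambda\bar v.
\]
By \eqref{eight}, $\bar v$ is positive just to the right of $\xi_*$, and $\bar v,\bar v'\to0$ as $x\downarrow\xi_*$. So $\bar v'^2=\frac{16A}{7\pi}\bar v^{7/4}-\lambda\bar v^2$. Together with the second order equation, this gives
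\[
\bar v(x)=\Big(\frac{16A}{7\pi\lambda}\Big)^4\sin^8\Big(\frac{\sqrt\lambda}8(x-\xi_*)\Big).
\]
This function is positive on $(\xi_*,L]$. Hence $I_h=[t_h,L]$ for small fixed $h$ and large $M$. Now (a) and (b) follow from the three steps and from $V'^2\le E$ on $[x_1,L]$. Finally $\bar v'$ changes sign at $\xi_*+4\pi/\sqrt\lambda$, which gives (c).
\end{proof}

To recover $w_1$ and $w_2$ we use the logistic equation. For $f\in C([0,L])$, let $\Theta f$ be the largest nonnegative solution of
\[
-w''=\beta(f-w)w,\qquad w'(0)=w'(L)=0.
\]
The following facts are classical; see \cite[Chapter 3]{CC}. The function $\Theta f$ is the unique positive solution if there is one, and is zero otherwise. It depends continuously on $f$. It lies above every nonnegative subsolution and below every positive supersolution.

\begin{lemma}\label{logistic}
If $f$ is $\ell$-Lipschitz, then $|\Theta f-f^+|\le C(\ell^2/\beta)^{1/3}$, where $C$ is an absolute constant.
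\end{lemma}

\begin{proof}
Extend $f$ by reflections, and rescale so that $\ell=\beta=1$. A mollification of $f^+$ by a fixed even kernel, plus a large absolute constant, is a supersolution. If $f(x_0)>3$, the function equal to $(f(x_0)-3)\cos(x-x_0)$ for $|x-x_0|\le\pi/2$ and to zero elsewhere is a subsolution on $\R$. The supremum of its reflections is a subsolution of the Neumann problem.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem B]
For the solution of \eqref{ivp}, let $\vartheta$ be the continuous argument of $V-\mathrm iV'$ with $\vartheta(0)=0$. The number of zeros of $V$ differs from $\vartheta(L)/\pi$ by at most one. By Lemma \ref{shoot} and Sturm comparison, $\vartheta(L)\asymp M^{5/2}$ for large $M$, uniformly in $\xi$ and $g$. So there is a fixed $K>1$ with the following property. For each large $M_1$ there is an integer $j$ such that, for all $\xi$ and $g$,
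\begin{equation}\label{angle}
\vartheta(L)<j\pi\ \text{ if }M=M_1,\qquad\vartheta(L)>j\pi\ \text{ if }M=KM_1.
\end{equation}
Take $M_1=c_0T^{1/5}$, with $c_0$ small and then $T$ large. On the closed convex set
\[
\mathcal K=[M_1,KM_1]\times[\xi_-,\xi_+]\times\{g\in C([0,L]):\|g\|_\infty\le\eps_0\}
\]
define
\[
w_2=\Theta(a/\beta-V),\qquad w_1=V+w_2,\qquad\tilde g=\mu u+w_1+w_2-|V|=\mu u+2(w_2-V^-),
\]
where $V^-=\max\{-V,0\}$. Since $M^5\le\beta$, the function $a/\beta-V$ is $CM^{5/2}$-Lipschitz. By Lemmas \ref{shoot} and \ref{logistic},
\[
\|\tilde g\|_\infty\le C\big(\mu M^5+M^5/\beta+(M^5/\beta)^{1/3}\big)\le\eps_0
\]
if $c_0$ is small enough. Let $\Pi_1,\Pi_2$ be the nearest point projections onto $[M_1,KM_1]$ and $[\xi_-,\xi_+]$. The map
\[
(M,\xi,g)\mapsto\big(\Pi_1(M+j\pi-\vartheta(L)),\ \Pi_2(\xi-u'(L)),\ \tilde g\big)
\]
is continuous from $\mathcal K$ to itself. It is compact, because for fixed $\beta$ and $\mu$ the functions $\tilde g$ are uniformly Lipschitz. By Schauder's theorem it has a fixed point. By \eqref{angle} and Lemma \ref{shoot}(c), neither $M$ nor $\xi$ is an endpoint there. So $\vartheta(L)=j\pi$ and $u'(L)=0$, and both $V$ and $u$ satisfy the Neumann conditions.

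By construction $-w_2''=(a-\beta w_1)w_2$. Adding $-V''=aV$ gives $-w_1''=(a-\beta w_2)w_1$. The equality $g=\tilde g$ gives the prey equation. Both $0$ and $-V$ solve the logistic problem that defines $w_2$, so $V^-$ is a subsolution. Thus $w_2\ge V^-$ and $w_1\ge V^+$. We have found a nonnegative solution of \eqref{ode} with two packs, and by Lemma \ref{shoot}(b)
\[
P\ge\int_0^LV^+\ge\frac{\xi_-}4M_1=\frac{c_0\xi_-}4\,T^{1/5}.\qedhere
\]
\end{proof}

\end{document}
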